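# Non-coplanar magnetism in Al-Mn topologically disordered systems of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that positional disorder produces a non-coplanar magnetic ground state in the self-consistent virtual-bound-state model of Mn in Al. The temperature is zero and multiple scattering is kept to all orders. Supercell calculations [A. V. Smirnov and A. M. Bratkovsky, Europhys. Lett. **33**, 527 (1996)] placed a non-collinear state below the ferromagnet. We show that, at every concentration, the ground state lies below *all* coplanar states and the best coplanar state lies below *all* collinear ones, by extensive amounts. In a dilute random alloy with Mn density $n$, both gaps per Mn atom are of exact order $n$. The ferromagnet lies higher by $\frac43An\ln(1/n)+O(n)$, with an explicit constant $A$. The moments keep their single-impurity size up to a mean-square deviation $O(n)$, and a concentration-independent fraction of them form chiral triples.

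---

Whether a transition-metal atom keeps its moment in a simple metal, and how such moments order, are long-standing questions. Mn in Al is a borderline case. The dilute crystalline alloy has been described in terms of a screened moment of about $3\mu_B$ [1], and in Al-Pd-Mn a moment of about $2.8\mu_B$ appears on melting [2].

Large moments in liquid Al-Mn were predicted in Ref. [3]. Smirnov and Bratkovsky [4] then allowed the moments to rotate. In cells of 56–98 atoms they found a non-collinear state about 25 mRy below the ferromagnet, and they attributed it to RKKY exchange frustrated by topological disorder. Later ab initio studies [5,6] examined how the moments depend on the local environment. Trambly de Laissardière, Mayou and co-workers [7] explained many of these trends by treating Mn atoms as resonant scatterers in an electron gas.

The exchange between two such scatterers was derived by Caroli [8]. With a pair Hamiltonian assumed, the dominant role of close pairs is known from the virial expansion [9], and non-collinear states of random alloys have been found numerically [10]. Icosahedral non-coplanar ground states of finite Heisenberg clusters are also known [11]. On a Bravais lattice, by contrast, pair exchange always admits a coplanar ground state [12].

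Two gaps remain. A ferromagnet can be beaten merely by reversing some moments, so a comparison with it does not show that the ground state is non-collinear. Moreover, at finite density and zero temperature the multiple-scattering series has no small parameter near the Fermi level, so the pair Hamiltonian is uncontrolled. In the present work we close both gaps for the electron-gas model. We know of no earlier proof of the results below.

We use units with $\hbar^2/2m=k_F=E_F=1$. The host fills all space, and the Mn atoms occupy a finite set $X=\{x_1,\dots,x_N\}$. Each atom has five $d$ orbitals with on-site energy $\varepsilon-\mathbf b_i\cdot\boldsymbol\sigma$ [13]. They hybridize with the host through real, bounded functions $v_m(x)=u(|x|)Y_{2m}(\hat x)$ that vanish for $|x|>a$.

The host Green function $G_0(z)$ has kernel $-e^{i\kappa r}/4\pi r$, where $\kappa=\sqrt z$. Between the functions $v_m(\cdot-x_i)$ it has a scalar on-site element $\gamma(z)$ and intersite $5\times5$ blocks $K(x_i-x_j)$. These blocks form a matrix $K$ with zero diagonal. Put

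$$t_i=(z-\varepsilon-\gamma+\mathbf b_i\cdot\boldsymbol\sigma)^{-1},\qquad t={\rm diag}(t_i),\qquad T_X=(t^{-1}-K)^{-1}.$$

With intra-atomic exchange energy $-I\mathbf m_i^2/4$, Lloyd's formula [14] gives the energy at fixed Fermi level as

$$E(X;\mathbf b)=\sum_ie(|\mathbf b_i|)-\frac1\pi\int_0^\infty\ln|\det(1-tK)|\,d\omega, \tag{1}$$

$$e(B)=\frac{B^2}{I}-\frac5\pi\int_0^\infty\ln\Big|1-\frac{B^2}{(z-\varepsilon-\gamma)^2}\Big|\,d\omega ,$$

where $z=1+i\omega$. Minimization over the $\mathbf b_i$ gives the self-consistency condition $\mathbf m_i=2\mathbf b_i/I$.

We assume that an isolated atom is magnetic. Precisely, $\Delta=-{\rm Im}\,\gamma(1+i0)>0$, and $e(B)$ attains its minimum $e_0$ on $B\ge0$ at a single point $B_0>0$, with $e''(B_0)>0$. Write $m_0=2B_0/I$. For $|\mathbf b_i|=B_0$ the eigenvalues of $t_i$ at the Fermi level are $t_\pm=-\Delta^{-1}e^{i\delta_\pm}\sin\delta_\pm$. They are distinct, so

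$$A=\frac{25}{2\pi}\sin^2(\delta_+-\delta_-)>0 .$$

Let $E_1,E_2,E_3$ be the minima of (1) over collinear, coplanar and arbitrary fields. Let $E_{fm}$ be the minimum over parallel fields. The magnitudes are free in every case. We write $\mathbf S_i=\mathbf b_i/|\mathbf b_i|$, with any allowed direction if $\mathbf b_i=0$. Three nonzero moments are called *chiral* if $|\mathbf S_i\cdot(\mathbf S_j\times\mathbf S_k)|\ge\chi$, where $\chi>0$ is a numerical constant fixed below. The letters $c,C$ denote positive constants that depend only on the model parameters.

**Theorem 1 (any concentration).** *There are a nonempty open set of six-atom arrangements, a length $D$ and an energy $g>0$ with the following property. Suppose $X$ contains $M$ groups with such an arrangement, each farther than $D$ from all other atoms. Then*

$$E_1-E_2\ge gM,\qquad E_2-E_3\ge gM,$$

*and in every ground state each group contains a chiral triple. The distances within the groups can be chosen larger than any prescribed hard core.*

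In a liquid governed by a hard core and a bounded finite-range potential, the mean of $M$ is proportional to the volume at every activity. Indeed, whatever lies outside a sufficiently large fixed ball, the probability that the ball holds one such group at its centre and nothing else is bounded below. Both gaps are therefore extensive.

For the dilute alloy, let $\Pi$ be a Poisson set of density $n$ in a cube $\Lambda$ of side at least $4\ell$, where $\ell=n^{-1/3}$. Put $\mathcal N=n|\Lambda|$. To allow for a hard core $r_c$, let $X$ be obtained from $\Pi$ by deleting, by any rule, some or all of the points that have a neighbour closer than $r_c$. Let $\mathcal E=\mathbb E[E]/\mathcal N$ denote the disorder average per atom.

**Theorem 2 (dilute alloy).** *For sufficiently small $n$, uniformly in $\Lambda$,*

$$\mathcal E_{fm}-\mathcal E_d=\tfrac43An\ln(1/n)+O(n),\qquad d=1,2,3, \tag{2}$$

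$$cn\le\mathcal E_d-\mathcal E_{d+1}\le Cn,\qquad d=1,2. \tag{3}$$

*In a ground state, $\mathbb E\sum_i(|\mathbf m_i|-m_0)^2\le Cn\mathcal N$. The mean number of disjoint chiral triples of diameter less than $\ell$ is at least $c\mathcal N$.*

Our method is to express the energy through scattering phases, which stay bounded even where the scattering series diverges.

For ${\rm Im}\,z>0$, both $t^{-1}$ and $t^{-1}-K$ have positive definite imaginary parts, and so do their convex combinations. Hence $tK$ has no eigenvalue in $[1,\infty)$. With the principal logarithm, the function

$$L_X(z)={\rm Tr}\,{\rm Log}(1-tK)$$

is analytic and satisfies $|{\rm Im}\,L_X|\le10\pi N$. For an analytic function $h$ and a frequency window $\mathcal I$, define

$$W_{\mathcal I}[h]=\frac1\pi\int_{\mathcal I}\omega\,\partial_\omega{\rm Re}\,h(1+i\omega)\,d\omega .$$

We omit $\mathcal I$ when it is $(0,\infty)$. Integration by parts shows that the last term of (1) is $W[L_X]$. The boundary terms vanish because ${\rm Re}\,L_X$ is $O(|\ln\omega|)$ at zero and $O(\omega^{-2})$ at infinity.

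Let $\langle\cdot\rangle$ be the mean over the circle $|z-1-i\omega|=\omega/2$. The first Fourier coefficient of ${\rm Im}\,h$ on this circle gives $\omega|h'(1+i\omega)|\le4\langle|{\rm Im}\,h|\rangle$. Therefore

$$|W_{\mathcal I}[h]|\le\frac4\pi\int_{\mathcal I}\langle|{\rm Im}\,h|\rangle\,d\omega. \tag{4}$$

From now on $z$ lies on or inside this circle, and $\bar\omega=\min(\omega,1)$. Then ${\rm Im}\,\kappa\ge c\bar\omega$ and ${\rm Im}(z-\gamma)\ge c(1+\omega)$. Thus, for all fields,

$$\|t_i\|\le\frac C{1+\omega},\qquad\|K(\mathbf r)\|\le\frac{Ce^{-c\bar\omega r}}{1+r}. \tag{5}$$

As a first check we recover the known pair interaction, together with the error term we shall need. We have $\Delta=w^2/16\pi^2$, where $w=4\pi\int u(s)j_2(s)s^2ds$. The far-field expansion of $G_0$ gives, for $r\ge1$ and $\omega\le1$,

$$K_{mm'}(\mathbf r)=-4\pi\Delta\,\frac{e^{i\kappa r}}r\,\big[Y_{2m}(\hat r)Y_{2m'}(\hat r)+O(\omega+1/r)\big].$$

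Since $\sum_mY_{2m}^2=5/4\pi$,

$$k(r)\equiv{\rm tr}\,K(\mathbf r)K(-\mathbf r)=25\Delta^2\frac{e^{2i\kappa r}}{r^2}\,[1+O(\omega+1/r)]. \tag{6}$$

The second-order part of $L_X$ is $L_X^{(2)}=-\sum_{i<j}{\rm tr}(t_it_j)k(r_{ij})$. It contributes to (1) the pair energies

$$U_{ij}=\frac1\pi\int_0^\infty{\rm Re}\,[{\rm tr}(t_it_j)k(r_{ij})]\,d\omega .$$

Put $\beta_i=\big||\mathbf b_i|-B_0\big|$. Replacing $\mathbf b_i$ by $B_0\mathbf S_i$ changes $t_i$ by at most $C\beta_i(1+\omega)^{-2}$. Replacing $z$ by $1$ changes it by $O(\omega)$. After these replacements,

$${\rm tr}(t_it_j)=\tfrac12(t_++t_-)^2+\tfrac12(t_+-t_-)^2\,\mathbf S_i\cdot\mathbf S_j .$$

Using $\int_0^1e^{2i\kappa r}d\omega=e^{2ir}/r+O(r^{-2})$, we obtain

$$U_{ij}=V(r)-J(r)\,\mathbf S_i\cdot\mathbf S_j+O\Big(\frac{\beta_i+\beta_j}{(1+r)^3}+\frac1{(1+r)^4}\Big),\qquad r=r_{ij}. \tag{7}$$

Here $V$ does not depend on the fields, both $V$ and $J$ are set to zero for $r<1$, and otherwise

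$$J(r)=-A\cos(2r+2\delta_++2\delta_-)/r^3 .$$

This is Caroli's interaction [8]. We shall also use $F=\sum_i[e(|\mathbf b_i|)-e_0]$. Our assumption on $e$, together with its quadratic growth, gives $F\ge c\sum_i\beta_i^2$.

Next we bound the influence of an arbitrary set of atoms $Y$ on a small group. The estimate is a form of nearsightedness [15], and its proof uses the exponential weights of Combes and Thomas [16]. The point for us is that it is independent of the fields and, on average, proportional to the density of $Y$.

Let $P$ project onto the span of the functions $G_0(z)v_m(\cdot-y)$, $y\in Y$. Its rank is at most $5|Y|$. Define

$$p_Y(x)=\sum_m\|Pv_m(\cdot-x)\|^2,\qquad r_Y(x)={\rm dist}(x,Y).$$

Note that $p_Y$ increases with $Y$. We claim that

$$p_Y(x)\le Ce^{-c\bar\omega r_Y(x)},\qquad\int e^{c\bar\omega r_Y(x)}p_Y(x)\,d^3x\le C|Y|. \tag{8}$$

Any $\psi$ in the range of $P$ solves $(z+\nabla^2)\psi=0$ where $r_Y>a$. Let $\zeta$ be a bounded real Lipschitz function that vanishes where $r_Y\le a$. Multiply the equation by $\zeta^2\bar\psi$ and integrate. The imaginary and real parts give

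$${\rm Im}\,z\,\|\zeta\psi\|^2\le2\|\psi\nabla\zeta\|\,\|\zeta\nabla\psi\|,\qquad\|\zeta\nabla\psi\|\le|z|^{1/2}\|\zeta\psi\|+2\|\psi\nabla\zeta\| .$$

Hence

$$\|\zeta\psi\|\le\frac{4|z|^{1/2}}{{\rm Im}\,z}\|\psi\nabla\zeta\|\le\frac{C_0}{\bar\omega}\|\psi\nabla\zeta\| .$$

Take $\zeta=\exp(\nu\min\{(r_Y-a)_+,j\})-1$ with $\nu=\bar\omega/2C_0$. Since $|\nabla\zeta|\le\nu(\zeta+1)$, we get $\|\zeta\psi\|\le\|\psi\|$. Letting $j\to\infty$ gives $\|e^{\nu r_Y}\psi\|\le C\|\psi\|$. Also,

$$e^{2\nu r_Y(x)}|(v_m(\cdot-x),\psi)|^2\le C\int_{|y-x|\le a}e^{2\nu r_Y}|\psi|^2\,d^3y .$$

The supremum over normalized $\psi$ gives the first bound in (8). Integration over $x$ and summation over an orthonormal basis give the second.

Now add to $Y$ a group $Z$ of six atoms. Assume their mutual distances are so large that $\|tK\|\le1/2$ within $Z$; then $\|T_Z\|\le C/(1+\omega)$. Let $G_Y$ be the host Green function in the presence of $Y$, and let $\Sigma$ be the matrix of $G_Y-G_0$ between the hybridization functions of $Z$. Taking a Schur complement gives

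$$h_Z\equiv L_{Y\cup Z}-L_Y-L_Z={\rm Tr}\,{\rm Log}(1-T_Z\Sigma).$$

The right side is analytic because $T_Z^{-1}$ and the Schur complement $T_Z^{-1}-\Sigma$ have positive imaginary parts. The branches agree because both sides vanish at $z=i\infty$.

Whatever the fields on $Y$, the operator $G_Y-G_0$ has norm at most $2/{\rm Im}\,z$. It also equals $P(G_Y-G_0)\bar P$, where $\bar P$ is the complex conjugate projection. Since the $v_m$ are real, $\|\Sigma\|\le(C/\omega)\sum_{x\in Z}p_Y(x)$. The inequality $|{\rm Arg}(1-\alpha)|\le\pi\min(1,|\alpha|)$ now yields

$$|{\rm Im}\,h_Z|\le C\sum_{x\in Z}\min\Big\{1,\frac{p_Y(x)}{\omega(1+\omega)}\Big\}. \tag{9}$$

If $Z$ is farther than $D\ge2$ from $Y$, then (4), (8) and (9) give, for all fields,

$$|E(Y\cup Z;\mathbf b)-E(Y;\mathbf b)-E(Z;\mathbf b)|\le C\,\frac{\ln D}D. \tag{10}$$

We now construct a group whose ground state is non-coplanar. Take the six fivefold axes of an icosahedron,

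$$\mathbf u_k=\tfrac1{\sqrt5}\big(2\cos\tfrac{2\pi k}5,\;2\sin\tfrac{2\pi k}5,\;1\big)\quad(k=1,\dots,5),\qquad\mathbf u_6=(0,0,1).$$

Set $\eta_{ij}=\sqrt5\,\mathbf u_i\cdot\mathbf u_j=\pm1$ for $i\ne j$, and $\eta_{ii}=0$. Let $H_d$ be the minimum of

$$H=-\sum_{i<j}\eta_{ij}\,\mathbf S_i\cdot\mathbf S_j$$

over unit vectors in $\mathbb R^d$.

Since $\sum_i\mathbf u_i\mathbf u_i^{\rm T}$ is twice the identity, $\eta$ has eigenvalues $\pm\sqrt5$, each threefold. Thus $H\ge-3\sqrt5$, with equality only if $\mathbf S_i=\mathsf M\mathbf u_i$ for some matrix $\mathsf M$. The six matrices $\mathbf u_i\mathbf u_i^{\rm T}$ have the nonsingular Gram matrix $(4\delta_{ij}+1)/5$, so they span all symmetric $3\times3$ matrices. The conditions $|\mathsf M\mathbf u_i|=1$ therefore force $\mathsf M$ to be orthogonal. Hence $H_3=-3\sqrt5<H_2$.

For collinear spins $H$ is an odd integer, so $H_1\ge-5$. Planar spins at angles $2\pi k/5$, with $\mathbf S_6$ arbitrary, give $H_2\le-5\sqrt5/2<-5$. Consequently

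$$g_0=\min(H_1-H_2,\,H_2-H_3)>0.$$

By compactness we can fix $\chi>0$ so that every configuration with $H\le H_3+g_0/2$ has a triple with $|\mathbf S_i\cdot(\mathbf S_j\times\mathbf S_k)|\ge\chi$.

These couplings occur in a disordered alloy. Place six atoms at $x_1+Ry_i$, where $y_1=0$, $|y_i|<1$ and $|y_i-y_j|>1/4$. Put $\lambda=A/16R^3$. Let $\mathcal G_R$ be the open set of such $y$ for which

$$|J(R|y_i-y_j|)-\lambda\eta_{ij}|<\lambda g_0/200\quad\text{for all }i<j .$$

Its 15-dimensional volume is bounded below for all large $R$, as we now show.

For integers $k_{ij}$, not all zero, the function $f=\sum k_{ij}|y_i-y_j|$ is analytic on the connected set of distinct points. It is not identically zero, because it has a kink at $y_i=y_j$ whenever $k_{ij}\neq0$. So $f\ne0$ almost everywhere, and Euler's relation $y\cdot\nabla f=f$ gives $\nabla f\ne0$ almost everywhere. The values of $f$ thus have an absolutely continuous distribution. By the Riemann–Lebesgue lemma, the integral of $e^{2iRf}$ against any integrable function tends to zero.

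It follows that, as $R\to\infty$, the fifteen phases $2R|y_i-y_j|$ become uniform modulo $2\pi$ and independent of $y$ and of one another. The amplitude of $J/\lambda$ is $16/|y_i-y_j|^3>2$. The required inequalities therefore define a nonempty open set of positions and phases, which proves the volume bound.

For a group $Z$ with shape in $\mathcal G_R$, the terms beyond $L^{(2)}_Z$ contribute $O(R^{-4})$ by (5). We use (7) and $CR^{-3}\sum\beta_i\le F/2+C'R^{-6}$. For large $R$ this gives

$$\Big|E(Z;\mathbf b)-6e_0-\sum_{i<j}V(r_{ij})-F-\lambda H\Big|\le\frac F2+\frac{\lambda g_0}{10}.$$

Put $G=\lambda g_0/4$. Then

$$E_1(Z)-E_2(Z)\ge G,\qquad E_2(Z)-E_3(Z)\ge G. \tag{11}$$

Furthermore, $E(Z;\mathbf b)\le E_3(Z)+G$ implies $H\le H_3+g_0/2$ and $F\le\lambda g_0$. For large $R$ the latter makes all six fields nonzero. Thus

$$E(Z;\mathbf b)\le E_3(Z)+G\quad\Longrightarrow\quad Z\text{ contains a chiral triple}. \tag{12}$$

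To prove Theorem 1, fix a large $R$. Choose $D>2R$ so that the right side of (10) is at most $G/4$. Remove the $M$ groups one at a time, leaving a set $X'$. Minimizing over the fields gives

$$\Big|E_d(X)-E_d(X')-\sum_ZE_d(Z)\Big|\le MG/4 .$$

Since $E_d(X')\ge E_{d+1}(X')$, Eq. (11) gives both gaps with $g=G/2$. In a ground state of $X$, changing the fields of one group cannot lower the energy. Hence $E(Z;\mathbf b)\le E_3(Z)+G/2$ by (10), and (12) applies. This proves Theorem 1.

In the dilute alloy the isolation required by (10) is too rare to give the correct order in $n$. We need estimates for the whole sample. We use the Mecke formula [17]: the mean of a sum over $k$ distinct points of $\Pi$ is $n^k$ times an integral over their positions, the remaining points being again Poisson. Below, $\sup$ runs over all fields and all subsets of $\Pi$.

First consider scattering beyond second order. For $\alpha\notin[1,\infty)$,

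$$|{\rm Im}[{\rm Log}(1-\alpha)+\alpha+\alpha^2/2]|\le C|\alpha|^3 .$$

Weyl's inequality bounds the sum of the cubed moduli of the eigenvalues by the sum of the cubed singular values. Since ${\rm Tr}\,tK=0$, we get

$$|{\rm Im}(L-L^{(2)})|\le C(1+\omega)^{-3}\,{\rm Tr}|K|^3 .$$

Singular values do not increase on passing to a subset, so it suffices to bound the last trace for $\Pi$.

By (5), $\mathbb E\,{\rm Tr}|K|^2\le C\mathcal Nn/\bar\omega$. In ${\rm Tr}|K|^4$, paths on two sites contribute at most $C\mathcal Nn$ on average. Paths on three sites contribute at most $C\mathcal N(n/\bar\omega)^2$. Paths on four distinct sites give $n^4{\rm Tr}|\mathsf K|^4$, where $\mathsf K$ is the integral operator with kernel $K(x-y)$ on $\Lambda$.

The Fourier symbol of $K(\mathbf r)$ is $\hat v\hat v^\dagger/(z-q^2)$, so $\|\mathsf K\|\le C/\omega$. Also ${\rm Tr}|\mathsf K|^2\le C|\Lambda|/\bar\omega$. The four-site term is therefore at most $C\mathcal N(n/\bar\omega)^3$. The Cauchy–Schwarz inequality now gives, for $\omega\ge n$,

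$$\mathbb E\sup|{\rm Im}(L-L^{(2)})|\le\frac{C\mathcal N}{(1+\omega)^3}\Big[\Big(\frac n{\bar\omega}\Big)^{3/2}+\frac n{\bar\omega^{1/2}}\Big]. \tag{13}$$

Second, no choice of fields can exploit the distant pair terms. For $\omega\le1/\ell$ we claim

$$\mathbb E\sup|L^{(2)}|\le C\mathcal N\big(n^{3/4}\omega^{-1/4}+n\omega^{-1/2}\big). \tag{14}$$

Pairs with $r\le\ell$ contribute at most $C\mathcal Nn\ell$ in absolute value. The error in (6) contributes at most $C\mathcal Nn\ln(e/\omega)$. Both are within (14).

Divide the remaining kernel into shells $\Phi(r)=r^{-2}e^{2i\kappa r}\mathbf 1_{s<r\le2s}$, with $s=\ell,2\ell,4\ell,\dots$. After writing out the spin trace, it suffices to bound

$$Q=\sup_{|\tau_i|,|\tau_i'|\le1}\Big|\sum_{i,j}\tau_i\Phi_{ij}\tau_j'\Big|,\qquad\text{for which}\qquad Q^2\le|\Pi|\sum_{j,k}\Big|\sum_i\bar\Phi_{ij}\Phi_{ik}\Big| .$$

Let $\phi=\sup|\Phi|\le s^{-2}e^{-c\omega s}$. The terms $j=k$ of the double sum have total mean at most $C\mathcal Nns^3\phi^2$.

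For $j\ne k$ the inner sum vanishes unless $r_{jk}\le4s$. Its standard deviation is at most $C(ns^3)^{1/2}\phi^2$. Its mean is $n\Psi(x_j,x_k)$, where

$$\Psi(y,y')=\int_\Lambda\bar\Phi(x-y)\Phi(x-y')\,d^3x .$$

The $L^2(\Lambda^2)$ norm of $\Psi$ is at most $|\Lambda|^{1/2}\|\hat\Phi\|_\infty\|\Phi\|_2$. Hence $\iint|\Psi|\le C|\Lambda|s^3\phi\|\hat\Phi\|_\infty$. Since $ns^3\ge1$, we obtain

$$(\mathbb EQ/\mathcal N)^2\le C\big[(ns^3)^{3/2}\phi^2+n^2s^3\phi\|\hat\Phi\|_\infty\big].$$

The Fourier transform obeys

$$|\hat\Phi(q)|=4\pi\Big|\int_s^{2s}e^{2i\kappa r}\,\frac{\sin qr}{qr}\,dr\Big|\le Ce^{-c\omega s}.$$

For $q\ge1$ this follows by taking absolute values. For $q<1$, write $\sin(qr)/qr=\frac12\int_{-1}^1e^{iqr\xi}d\xi$ and integrate over $r$, using $|2\kappa+q\xi|\ge1/2$. Therefore

$$\mathbb EQ\le C\mathcal Ne^{-c\omega s}\big(n^{3/4}s^{1/4}+ns^{1/2}\big).$$

Summing over the shells proves (14).

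For $0<\theta\le1$ and small $n$, consider the window $\mathcal I=[n/\theta,\theta/\ell]$. Equations (4), (13) and (14) give

$$\mathbb E\sup|W_{\mathcal I}[L]|\le C\mathcal Nn\,\theta^{1/2}. \tag{15}$$

We can now reduce the energy to short pairs. Frequencies below $n$ contribute $O(\mathcal Nn)$ in the mean, because $|{\rm Im}\,L_X|\le10\pi N$. The window $[n,1/\ell]$ does the same by (15). Above $1/\ell$, the terms beyond second order do the same by (13).

By (4) and (5), the part of $U_{ij}$ from frequencies above $1/\ell$ is at most $Ce^{-cr/\ell}(1+r)^{-3}$. The part from below $1/\ell$ is at most $C\ell^{-1}(1+r)^{-2}$. Summing the first bound over $r>\ell$ and the second over $r\le\ell$ again gives $O(\mathcal Nn)$. Thus only $\sum'U_{ij}$ remains, where the prime restricts to pairs with $r_{ij}\le\ell$.

Put $f_i=\sum_j'(1+r_{ij})^{-3}$. Then $\mathbb E\sum f_i^2\le C\mathcal N(n+n^2\ln^2\ell)$, and $C\sum\beta_if_i\le F/2+C'\sum f_i^2$. Inserting (7), we obtain, simultaneously for all fields,

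$$\Big|E(X;\mathbf b)-E_*-F+{\sum}'J(r_{ij})\,\mathbf S_i\cdot\mathbf S_j\Big|\le\frac F2+\Xi,\qquad\mathbb E\,\Xi\le C\mathcal Nn. \tag{16}$$

Here $E_*=Ne_0+\sum'V(r_{ij})$, and neither $E_*$ nor $\Xi$ depends on the fields.

Equation (16) gives $|E_{fm}-E_*+\sum'J|\le\Xi$. To bound $E_1$ from above, take all magnitudes equal to $B_0$ and satisfy every bond between mutual nearest neighbours. These bonds are disjoint, so a collinear state can do this. Hence

$$-\Xi\le E_d-E_*+{\sum}'|J|\le\Xi+2{\sum}''|J|,\qquad d=1,2,3, \tag{17}$$

where $\sum''$ omits the mutual nearest neighbours from $\sum'$. A pair in $\sum''$ at distance $r$ has a third point within $r$ of one of its members. This has probability at most $Cnr^3$, so $\mathbb E\sum''|J|\le C\mathcal Nn$. The upper bound in (3) follows.

Since $J$ oscillates and $|\cos|$ has mean $2/\pi$,

$$\mathbb E{\sum}'J=O(\mathcal Nn),\qquad\mathbb E{\sum}'|J|=\frac{\mathcal Nn}2\,4\pi A\,\frac2\pi\ln\ell+O(\mathcal Nn).$$

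The boundary of the cube changes the weight of a pair by a relative amount $O(r/\ell)$. Deleted atoms change either mean by at most $C\mathcal N(n+n^2\ln\ell)$. Both effects lie within the stated errors. As $\ln\ell=\frac13\ln(1/n)$, this proves (2).

For a ground state, (16) and (17) also give $F/2\le2\Xi+2\sum''|J|$. Because $F\ge c\sum\beta_i^2$ and $\big||\mathbf m_i|-m_0\big|=2\beta_i/I$, the bound on the moments follows.

It remains to prove the lower bound in (3). Take $R=\rho\ell$, with a small fixed $\rho<1/4$. Mark a group of six points of $\Pi$ if it can be labelled to have shape in $\mathcal G_R$ and no other point lies within $\ell$ of $x_1$. Marked groups are disjoint and, for small $n$, belong to $X$. By the Mecke formula and the volume bound on $\mathcal G_R$, their number $M$ satisfies

$$c\mathcal N\rho^{15}\le\mathbb EM\le C\mathcal N\rho^{15}.$$

Here and below the constants do not depend on $\rho$ or $\theta$. Since $G=Ag_0n/64\rho^3$, we have $G\,\mathbb EM\ge c\mathcal Nn\rho^{12}$.

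Let $X'$ be $X$ without the marked groups, and define

$$\Theta=\sup_{\mathbf b}\Big|E(X;\mathbf b)-E(X';\mathbf b)-\sum_ZE(Z;\mathbf b)\Big| .$$

Inside the window $\mathcal I=[n/\theta,\theta/\ell]$, apply (15) to both $X$ and $X'$. A single group has $|L_Z|\le CR^{-2}$, so it contributes at most $C\theta n/\rho^2$ there. The mean contribution of this window to $\Theta$ is therefore at most $C\mathcal Nn\theta^{1/2}$.

Outside $\mathcal I$, remove the groups one at a time and use (4) and (9). By monotonicity we may replace $p_Y$ by $p_{\Pi\setminus Z}$. Every atom of a marked group is at least $\ell/2$ from $\Pi\setminus Z$. The Mecke formula then bounds the mean contribution by

$$Cn^6R^{15}\int_{\omega\notin\mathcal I}d\omega\;\mathbb E\int_\Lambda\mathbf 1_{r_\Pi(x)\ge\ell/2}\,\Big\langle\min\Big\{1,\frac{p_\Pi(x)}{\omega(1+\omega)}\Big\}\Big\rangle\,d^3x .$$

By the second bound in (8), this is at most

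$$C\mathcal N\rho^{15}\int_{\omega\notin\mathcal I}\min\Big\{1,\frac{ne^{-c\bar\omega\ell}}{\omega(1+\omega)}\Big\}\,d\omega\le C\mathcal Nn\rho^{15}\ln(e/\theta).$$

Choosing $\theta=\rho^{30}$ gives $\mathbb E\Theta\le C\mathcal Nn\rho^{15}\ln(e/\rho)$. We fix $\rho$ so small that $\mathbb E\Theta\le G\,\mathbb EM/4$, and then take $n$ small.

By (11), $E_d(X)-E_{d+1}(X)\ge GM-2\Theta$. Averaging proves the lower bound in (3). In a ground state,

$$\sum_Z[E(Z;\mathbf b)-E_3(Z)]\le2\Theta .$$

By (12), at most $2\Theta/G$ marked groups lack a chiral triple. The mean number that contain one is thus at least $\mathbb EM/2\ge c\mathcal N\rho^{15}$. This completes the proof of Theorem 2.

Theorem 1 survives weak scattering by the Al ions, however they are arranged. Add to the host any potential bounded by $\varphi_0$. It changes $G_Y$, and hence $\Sigma$, by at most $C\varphi_0/\omega^2$. Inserting $Z$ then costs the energy of $Z$ in the free gas, up to a field-independent constant and an error $C(\ln D/D+\sqrt{\varphi_0})$. This error is below $G/4$ for large $D$ and small $\varphi_0$.

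In ordinary units, for a trivalent host with Mn fraction $x$, we have $n/k_F^3=x/9\pi^2$. Equation (2) becomes

$$\mathcal E_{fm}-\mathcal E_3=\frac{50}{27\pi^3}\,E_F\sin^2(\delta_+-\delta_-)\;x\ln(1/x)+O(x).$$

Take $E_F=11.7$ eV and, from the Friedel sum rule with a moment of $2.8\mu_B$, $\delta_+-\delta_-=0.56\pi$. The leading term is then about $50\,x\ln(1/x)$ mRy per Mn atom. The $O(x)$ term need not be small at the concentrations $x=0.14$–$0.4$ of Ref. [4], so this formula is not a quantitative test of those calculations.

In conclusion, within this itinerant model the mechanism proposed in Ref. [4] operates in samples of any size, and it rules out every collinear and every coplanar ground state (Table I). Two energy scales appear in the dilute alloy. The leading gain over the ferromagnet, of order $n\ln(1/n)$, is already achieved by a collinear state. Leaving the line and leaving the plane each yield a further gain of order $n$.

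The results concern the mean-field functional (1), not the full ab initio functional, and they assume a magnetic isolated impurity. The constants in the lower bounds are small and have not been optimized. We have not proved that the net moment vanishes, nor addressed ordering at nonzero temperature.

---

**Table I.** Energy differences per Mn atom, uniformly in the size of the sample.

| Difference | Any concentration | Dilute alloy |
|---|---|---|
| ferromagnet − ground state | at least $2gM/N$ | $\frac43An\ln(1/n)+O(n)$ |
| best collinear − best coplanar | at least $gM/N$ | between $cn$ and $Cn$ |
| best coplanar − ground state | at least $gM/N$ | between $cn$ and $Cn$ |
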